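\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tth}{\tilde\theta}
\newcommand{\hth}{\hat\theta}

\title{Distributed function estimation:\\ a complete class theorem and the price of adaptation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask which combinations of accuracy and communication are attainable in the distributed Gaussian white noise model, when each of $m$ machines sends one message to a central machine. We prove that, up to logarithmic factors, every procedure is dominated by one in which each machine decides from its own data which coefficients to report, and the central machine averages and thresholds them. The comparison holds for every $m$, in every coordinate and at all signals simultaneously. The competitor is evaluated at a slightly perturbed signal, and one machine is allowed to report the coefficients above its noise level. For arbitrary solid classes and monotone losses, this reduces minimax estimation and adaptation with minimal communication to a testing problem on a single machine. We solve that problem for all nested quadratically convex classes under quadratic loss. We also obtain the minimax rate for sparse additive models and the exact communication exponent for sparse normal means.
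\end{abstract}

\section{Introduction}

When data are spread over many machines, accuracy is limited both by noise and by the number of bits the machines can send. Minimax theory for this situation began with parametric models \cite{zhang,braverman} and was extended to smooth functions in \cite{zhu,sz1}. In the white noise model with total sample size $n$ and $m$ machines, a function of smoothness $s$ can be estimated at the usual rate $n^{-s/(1+2s)}$ only if each machine sends about $n^{1/(1+2s)}$ bits.

Szab\'o and van Zanten \cite{sz2} asked whether this can be done without knowing $s$, so that the error and the length of the messages both adapt to the signal. For $L_2$-loss and $m=n^p$ they found that this is possible below the smoothness $1/(4p)-1/2$ and impossible above it. For $L_\infty$-loss they gave a negative answer, and a positive one under self-similarity. Cai and Wei \cite{caiwei} then showed that $L_2$-adaptation over the Besov scale costs order $m^2$ additional bits per machine. Kal et al.\ \cite{kal} enlarged the range of adaptation by using a second round of communication.

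Each of these results concerns a particular scale of classes and a particular loss. The explanation offered in \cite{sz2} is general, however: a machine has to find out from its own data what is worth sending. It is not clear that this is the whole story, because a message is an arbitrary function of the data. Machines could send random sketches, nonlinear statistics, or codewords that make sense only when decoded jointly.

In this paper we prove that it is the whole story, up to logarithmic factors. Call a procedure a \emph{selection procedure} if each machine reports coefficient $k$ with a probability $a_k$ computed from its own data, and the central machine averages and thresholds what it receives. Our results are as follows.
\begin{itemize}
\item Selection procedures form a complete class. For any procedure there is a selection procedure which matches its error in every coordinate and its expected communication, at all signals at once. The statement involves no function class and no loss, and it holds for all $m$ and $n$.
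\item For any family of solid classes and any monotone loss, we give a necessary and sufficient condition for prescribed rates to be attainable with prescribed communication. The condition involves no coding and only one machine.
\item For nested quadratically convex classes and quadratic loss, the condition has a closed form. The price of adaptation is the cost of estimating those signals whose coefficients have $\ell_4$-norm below the local noise level. The threshold of \cite{sz2} and the $m^2$ of \cite{caiwei} are special cases.
\item Local selection matters even when the class is known. In sparse additive models, the communication needed for the optimal rate jumps when $m^2$ passes $n^{1/(1+2s)}$. For sparse normal means we find the exact exponent of the communication at every signal strength in the range studied in \cite{amiraz}.
\end{itemize}

The lower bound starts from the inequality of Barnes, Han and \"Ozg\"ur \cite{barnes}, which bounds the Fisher information in a message by its length (see also \cite{acharya}), and from the van Trees argument \cite{gill}. The new step is to show that this Fisher information is bounded by the expectation of a statistic that a single machine can compute. That statistic is then used as the selection probability, so the lower bound for a procedure constructs the procedure that dominates it. Particular selection procedures appear in \cite{sz2,caiwei,amiraz}, and the idea of transmitting only informative observations is known in detection theory as censoring \cite{rago}. We are not aware of an earlier result showing that such procedures are always sufficient.

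Our results have two limitations. They leave logarithmic factors undetermined, so for Besov classes and $L_2$-loss they are less precise than those of \cite{caiwei}. They also concern one-way communication only.

Section \ref{sec:main} states the results, Section \ref{sec:proofs} proves them, and Section \ref{sec:lemmas} contains four technical lemmas.

\subsection{Notation}
Logarithms are natural, and $c,C$ are positive constants, universal unless stated otherwise. We write $|y|$ for the length of a binary string and $|x|_r$ for the $\ell_r$-norm of a vector. Products, squares, absolute values, maxima and inequalities of vectors are taken coordinatewise. A function $g$ on a subset of $\R^d$ is \emph{monotone} if $|x|\le|x'|$ implies $g(x)\le g(x')$. A set $\Theta$ is \emph{solid} if $\theta\in\Theta$ and $|\theta'|\le|\theta|$ imply $\theta'\in\Theta$. A solid set is \emph{quadratically convex} if $\Theta^2=\{\theta^2:\theta\in\Theta\}$ is convex.

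\section{Main results}\label{sec:main}

We use the sequence form of the distributed white noise model. Machine $i$ observes
\begin{equation}\label{model}
X^{(i)}=\theta+\sigma Z^{(i)},\qquad \sigma=\sqrt{m/n},\qquad i=1,\dots,m,
\end{equation}
where the $Z^{(i)}$ are independent standard normal vectors in $\R^d$. In function estimation $\theta$ consists of the first $d$ coefficients of the function in an orthonormal basis. Our general bounds depend on $d$ only through $\log d$, so $d$ can be a power of $n$ large enough to make the remaining coefficients negligible. In a wavelet basis, Besov balls are then solid, and every $L_r$-norm, $1\le r\le\infty$, is within a factor $O(\log n)$ of a monotone norm of the coefficients.

A \emph{procedure} may use a random element $U$, independent of the data and known to all machines. Machine $i$ sends a finite, possibly empty, binary string $Y^{(i)}$, which depends on $X^{(i)}$, $U$ and private randomness. The estimator $\hth$ is a function of $U$ and $Y=(Y^{(1)},\dots,Y^{(m)})$. The total communication at $\theta$ is
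\[
T(\theta)=\sum_{i=1}^m E_\theta|Y^{(i)}|.
\]
Throughout, $\eta\in(0,1/4]$, $\delta\in(0,1/2]$ and $R>0$ are parameters, and
\[
L=\log\frac{8md\,(1+R/\sigma)}{\eta\delta}.
\]
In the usual nonparametric problems $L\asymp\log n$.

\subsection{Selection procedures form a complete class}

A \emph{selection rule} is a measurable map $a:\R^d\to[0,1]^d$. With $V\sim N(\theta,(1+\eta)\sigma^2I)$, a slightly noisier version of one local observation, put
\begin{equation}\label{def:pe}
p_k(\theta)=E\,a_k(V),\qquad e_k(\theta)=\min\big\{|\theta_k|,\ (np_k(\theta))^{-1/2}\big\}.
\end{equation}
If each machine reports coordinate $k$ with probability $p_k$, the average of the reports has standard error about $(np_k)^{-1/2}$. So $e_k$ is the error of an oracle that chooses between this average and zero.

No estimator can compete pointwise with all others, since a constant estimator is perfect at one point. We therefore evaluate the competitor near $\theta$. Let $S_1,\dots,S_d$ be independent and uniform on $[1-2\eta,1-\eta]$, and let $\tth=S\theta$. For a given procedure define
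\[
\bar T(\theta)=E\,T(\tth),\qquad \bar r_k(\theta)=E\,E_{\tth}|\hth_k-\tth_k|.
\]
Each coefficient changes by a fraction of at most $2\eta$, and one may take $\eta=1/\log n$. The perturbation preserves solid classes. It also preserves self-similarity and lower bounds on signal strength, up to a factor $1-2\eta$ in their constants.

\begin{theorem}\label{thm:lower}
For every procedure and every $\eta$ there is a selection rule such that, for all $\theta\in\R^d$ and all $k$,
\begin{align}
m\sum_{j=1}^d p_j(\theta)&\le 2+2\log(8m)\,\bar T(\theta),\label{eq:cost}\\
e_k(\theta)&\le 12\,\eta^{-1}\bar r_k(\theta).\label{eq:err}
\end{align}
\end{theorem}
\begin{proof}See Section \ref{sec:lower}.\end{proof}

Conversely, every rule $a$ can be turned into a procedure, which we call the \emph{selection procedure} based on $a$. Put $\tau=3\sigma\sqrt L$ and $R'=R+2\sigma\sqrt{L/\eta}$.
\begin{enumerate}
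\item Machine $i$ draws a standard normal vector $G^{(i)}$ and splits its data, as in \cite{sz2}, into the independent parts
\[
V^{(i)}=X^{(i)}+\sigma\eta^{1/2}G^{(i)},\qquad W^{(i)}=X^{(i)}-\sigma\eta^{-1/2}G^{(i)}.
\]
\item It selects each coordinate $k$ with probability $a_k(V^{(i)})$. Machine $1$ also selects the set $A=\{k:|V^{(1)}_k|>2\tau\}$.
\item For each selected $k$ it sends the index $k$ and the value $W_k^{(i)}$, clipped to $[-R',R']$ and rounded to the nearest multiple of $\sigma/\sqrt m$.
\item Let $m_k$ be the number of values received for coordinate $k$, let $\bar W_k$ be their average, and let $\nu_k=3\sigma\sqrt{L/(\eta m_k)}$. If $m_k\ge1$ and $|\bar W_k|>2\nu_k$, then $\hth_k$ is $\bar W_k$ clipped to $[-R,R]$. Otherwise $\hth_k=0$.
\end{enumerate}
No shared randomness is used. If it is available, the role of machine $1$ can be assigned at random, and then every machine sends $T(\theta)/m$ bits on average. Write
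\[
D(\theta)=\#\{k:|\theta_k|>\sigma\}.
\]

\begin{theorem}\label{thm:upper}
For every rule $a$ and every $\theta\in[-R,R]^d$, the selection procedure satisfies
\[
T(\theta)\le CL\Big(m\sum_kp_k(\theta)+D(\theta)+1\Big).
\]
With probability at least $1-\delta$, it satisfies $|\hth_k-\theta_k|\le CL\eta^{-1/2}e_k(\theta)$ for all $k$.
\end{theorem}
\begin{proof}See Section \ref{sec:upper}.\end{proof}

Combining the two theorems gives the complete class result.

\begin{corollary}\label{cor:complete}
For every procedure, with perturbed communication $\bar T$ and errors $\bar r_k$, there is a selection procedure $\hth^*$ with communication $T^*$ such that, for every $\theta\in[-R,R]^d$,
\[
T^*(\theta)\le CL^2\big(\bar T(\theta)+1\big)+CL\,D(\theta),
\]
and, with probability at least $1-\delta$,
\[
|\hth^*_k-\theta_k|\le CL\eta^{-3/2}\,\bar r_k(\theta)\qquad\text{for all }k.
\]
\end{corollary}

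By Jensen's inequality, every monotone seminorm satisfies
\begin{equation}\label{eq:jensen}
\|\bar r(\theta)\|\le E\,E_{\tth}\|\hth-\tth\|.
\end{equation}
So the same $\hth^*$ dominates for all monotone losses at once. Since $\hth^*$ is bounded, a polynomially small $\delta$ turns the bound into one on the expected loss.

The term $D(\theta)$ is what it costs one machine to report the coefficients it can see by itself. For $s$-smooth functions it is $O((n/m)^{1/(1+2s)})$. It therefore matters only for budgets so small that distributing the data does not improve on a single machine. For solid classes the next theorem removes it.

\subsection{Adaptation with minimal communication}

In this subsection $\eta=1/4$.

\subsubsection{A general criterion}

Let $\Theta\subset[-R,R]^d$ be a solid Borel set and $\|\cdot\|$ a monotone seminorm. We prescribe an accuracy $\eps(\theta)>0$ and a total budget $B(\theta)\ge1$ through monotone Borel functions on $\Theta$. Adaptation over finitely many solid classes $\Theta_j$, with rates $\eps_j$ and budgets $B_j$, corresponds to
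\[
\eps(\theta)=\min\{\eps_j:\theta\in\Theta_j\},\qquad B(\theta)=\min\{B_j:\theta\in\Theta_j\}.
\]
Call the pair $(\eps,B)$ \emph{feasible} if the following two conditions hold.
\begin{enumerate}
\item[(A)] For each $\theta\in\Theta$ there is a set $A$ of at most $B(\theta)$ coordinates with $\|\theta1_{A^c}\|\le\eps(\theta)$.
\item[(S)] There is a selection rule with $m\sum_kp_k(\theta)\le B(\theta)$ and $\|e(\theta)\|\le\eps(\theta)$ for all $\theta\in\Theta$.
\end{enumerate}

\begin{theorem}\label{thm:criterion}
\begin{enumerate}
\item[(i)] If some procedure has $T(\theta)\le B(\theta)$ and $E_\theta\|\hth-\theta\|\le\eps(\theta)$ on $\Theta$, then $(C\eps,CLB)$ is feasible.
\item[(ii)] If $(\eps,B)$ is feasible, then some procedure has $T(\theta)\le CLB(\theta)$ and $P_\theta(\|\hth-\theta\|\le CL\eps(\theta))\ge1-\delta$ on $\Theta$.
\end{enumerate}
\end{theorem}
\begin{proof}See Section \ref{sec:criterion}.\end{proof}

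Condition (A) is a statement about nonlinear approximation and involves no noise. Condition (S) asks for $d$ randomized tests based on one Gaussian observation. The $k$th test must have enough power at the signals for which coordinate $k$ matters, and the powers must have a small sum. Thus the only statistical obstruction to adaptation is a testing problem on one machine.

\subsubsection{The price of adaptation for quadratic loss}

Let $\|x\|^2=\sum_kw_kx_k^2$ with arbitrary weights $w_k\ge0$. This covers $L_2$-loss, estimation of derivatives and diagonal inverse problems. For $t\in[0,\infty)^d$ and $p\in[0,1]^d$ put
\[
F(t,p)=\sum_k\frac{w_kt_k}{1+nt_kp_k},\qquad
N(\Theta,\eps)=\sup_{\theta\in\Theta}\ \min\Big\{\sum_kp_k:\ p\in[0,1]^d,\ F(\theta^2,p)\le\eps^2\Big\},
\]
with $\min\emptyset=\infty$. Thus $N(\Theta,\eps)$ is the number of coefficients per machine that an oracle knowing $|\theta|$ would ask for, in the worst case over $\Theta$. Define also
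\[
\Theta^\circ=\{\theta\in\Theta:\ |\theta|_4\le\sigma\}.
\]
Let $\Theta_1\subset\dots\subset\Theta_J\subset[-R,R]^d$ be compact and quadratically convex, with $J\le d$. For target accuracies $0<\eps_1\le\dots\le\eps_J$ put
\begin{equation}\label{def:Nj}
N_j(\eps)=\max_{l\le j}N(\Theta_l,\eps_l)+\max_{l\le J}N(\Theta_l^\circ,\eps_l).
\end{equation}

\begin{theorem}\label{thm:price}
\begin{enumerate}
\item[(i)] If a procedure has $E_\theta\|\hth-\theta\|\le\eps_l$ on $\Theta_l$ for every $l$, then for every $j$
\[
1+\sup_{\theta\in\Theta_j}T(\theta)\ge cL^{-1}\,mN_j(C\sqrt L\,\eps).
\]
\item[(ii)] If $N_J(\eps)<\infty$, there is one selection procedure such that, for every $j$ and $\theta\in\Theta_j$,
\[
T(\theta)\le CL\big(JmN_j(\eps)+D(\theta)+1\big),\qquad
P_\theta\big(\|\hth-\theta\|\le CL^{3/2}\eps_j\big)\ge1-\delta.
\]
\end{enumerate}
\end{theorem}
\begin{proof}See Section \ref{sec:price}.\end{proof}

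The first term in \eqref{def:Nj} is needed even when $j$ is known. The second is the price of adaptation, and the proof shows that it must be paid already at $\theta=0$. For a smoothness scale one can take $J\asymp\log n$.

As an example let $w_k=1$ and $\Theta^s=\{\theta:\sum_kk^{2s}\theta_k^2\le1\}$, with $d\ge n\ge m$. Consider the accuracy $h^{-s}$, where $h\le n^{1/(1+2s)}$ is a positive integer. Taking $p_k=h^{1+2s}/n$ for $k\le h$ gives $N(\Theta^s,2h^{-s})\le h^{2+2s}/n$. The signal with $\theta_k^2=h^{-1-2s}$ for $k\le h$ gives $N(\Theta^s,h^{-s}/2)\ge h^{2+2s}/n$, by convexity of $F$ in $p$. This signal lies in $(\Theta^s)^\circ$ exactly when
\begin{equation}\label{def:h0}
h\ge h_0:=(n/m)^{2/(1+4s)}.
\end{equation}
On the other hand, every $\theta\in(\Theta^s)^\circ$ has $|\theta|_2^2\le\sigma^2\sqrt{h_0}+h_0^{-2s}=2h_0^{-2s}$. So the price is zero for $h\le h_0$ and is the full cost $h^{2+2s}/n$ for $h>h_0$. At the optimal rate $h\asymp n^{1/(1+2s)}$, condition \eqref{def:h0} reads $n^{1/(1+2s)}\lesssim m^2$. This is the threshold of \cite{sz2}, and maximizing over $s$ gives the $m^2$ of \cite{caiwei}.

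\subsection{Sparse classes}

For classes that are not quadratically convex, local selection can save communication even when the class is known.

Consider an additive function $f(x)=\sum_{l\le q}f_l(x_l)$ with at most $K\le q$ nonzero components, each of smoothness $s$. In sequence form, $\theta=(\theta_{lk})$ is a $q\times n$ array with at most $K$ nonzero rows, each belonging to $\Theta^s$. Call this class $\mathcal A$, and for a budget of $b$ bits per machine put
\[
\rho^2=n^{-\frac{2s}{1+2s}}+\Big(\frac{nb}{K}\Big)^{-\frac{s}{1+s}}
+\min\Big\{\Big(\frac nm\Big)^{-\frac{4s}{1+4s}},\ \Big(\frac{nb}{q}\Big)^{-\frac{s}{1+s}}\Big\}.
\]

\begin{theorem}\label{thm:additive}
Let $n\ge2$ be an integer, $m\le n$ and $mb\ge K(n/m)^{1/(1+2s)}$. Every procedure with $\sup_{\mathcal A}T\le mb$ has
\[
\sup_{\theta\in\mathcal A}E_\theta|\hth-\theta|_2^2\ge cK\rho^2/\log(qn).
\]
Some selection procedure has $\sup_{\mathcal A}T\le Cmb\log(qn)$ and risk at most $CK\rho^2\log^3(qn)$ on $\mathcal A$. The constants depend only on $s$.
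\end{theorem}
\begin{proof}See Section \ref{sec:additive}.\end{proof}

Thus the optimal rate needs about $Kn^{1/(1+2s)}$ bits per machine when $m^2$ is polynomially smaller than $n^{1/(1+2s)}$. It needs about $qn^{1/(1+2s)}$ bits when $m^2$ is polynomially larger.

Our last result uses $\eta\to0$. For sparse vectors with weak nonzero entries, communication must grow linearly in $d$ \cite{braverman}. Amiraz, Krauthgamer and Nadler \cite{amiraz} showed that it can be sublinear when the nonzero entries are of order $\sigma\sqrt{\log d}$. We determine its exponent in this range.

Let $\sigma=1$, and fix $0\le\beta<1$, $r>0$ and $0<\alpha\le\gamma$. Let $m=\lceil d^\gamma\rceil$ and $K=\lceil d^\beta\rceil$. Let $\mathcal S_d$ consist of the vectors with at most $K$ nonzero entries, all with modulus in $[\sqrt{2r\log d},\,d]$. Put
\[
\kappa=\alpha+\max\Big\{\beta+\big(\sqrt{1-\beta}-\sqrt r\big)_+^2,\ \ 1-r-2\sqrt{r(\gamma-\alpha)}\Big\}.
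\]

\begin{theorem}\label{thm:sparse}
As $d\to\infty$, every sequence of procedures with $\sup_{\mathcal S_d}E_\theta|\hth-\theta|_2^2\le Kd^{-\alpha+o(1)}$ has $\sup_{\mathcal S_d}T\ge d^{\kappa-o(1)}$. Selection procedures attain this risk with $\sup_{\mathcal S_d}T\le d^{\kappa+o(1)}$.
\end{theorem}
\begin{proof}See Section \ref{sec:sparse}.\end{proof}

In particular, the centralized rate $\alpha=\gamma$ costs $(K+d^{1-r})d^{o(1)}$ bits per machine.

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

Given $U=u$, the message of machine $i$ is produced from $X^{(i)}$ by a Markov kernel. Let $M^{(i,u)}:\R^d\to[0,1]^d$ be the map that Lemma \ref{lem:fisher} associates with this kernel. Put $\zeta_j=(1-\eta-(1+\eta)S_j^2)^{1/2}$, which is real because $(1+\eta)(1-\eta)^2\le1-\eta$. Define
\[
a_k(v)=\frac1m\sum_{i=1}^mE\,M_k^{(i,U)}(Sv+\sigma\zeta Z),
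\]
where $U$, $S$ and the standard normal vector $Z$ are independent. This is a selection rule, and it does not depend on $\theta$.

Let $V\sim N(\theta,(1+\eta)\sigma^2I)$ be independent of $(U,S,Z)$, and let $X'=SV+\sigma\zeta Z$. Given $(U,S)$, the vector $X'$ has law $N(\tth,(1-\eta)\sigma^2I)$. Hence
\begin{equation}\label{eq:mp}
mp_k(\theta)=\sum_{i=1}^mE\,M_k^{(i,U)}(X').
\end{equation}
Adding independent $N(0,\eta\sigma^2I)$ noise to $X'$ gives a local observation with mean $\tth$. So summing \eqref{eq:mp} over $k$ and applying Lemma \ref{lem:fisher}(a) and Lemma \ref{lem:entropy} gives
\[
m\sum_kp_k(\theta)\le2\sum_{i=1}^m\Big(\frac1m+\log(8m)\,E\,E_{\tth}|Y^{(i)}|\Big).
\]
This is \eqref{eq:cost}.

For \eqref{eq:err} we may assume $\theta_k\ne0$. Condition on $U$ and on $S_j$ for $j\ne k$. Then $z=\tth_k$ is uniform on an interval $[z_0,z_1]$ of length $\eta|\theta_k|$. Let $P_z(y)$ be the conditional probability of the vector of messages $y$. It is smooth in $z$. For $u>0$ let $\psi(x)=\max\{-u,\min\{x,u\}\}$. Integration by parts gives, for each $y$,
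\[
\int_{z_0}^{z_1}\psi'\big(z-\hth_k(y)\big)P_z(y)\,dz
\le u\big(P_{z_0}(y)+P_{z_1}(y)\big)+u\int_{z_0}^{z_1}|\partial_zP_z(y)|\,dz.
\]
We sum over $y$, divide by $z_1-z_0$ and average over the conditioning variables. This yields
\[
P\big(|\hth_k-\tth_k|<u\big)\le u\Big(\frac{2}{\eta|\theta_k|}+E\,|\partial_z\log P_z(Y)|\Big).
\]
Given $U$ and $\tth$ the messages are independent, so their Fisher informations add. By Lemma \ref{lem:fisher}(b) and \eqref{eq:mp},
\[
E\big(\partial_z\log P_z(Y)\big)^2\le\frac{mp_k(\theta)}{\eta\sigma^2}=\frac{np_k(\theta)}{\eta}.
\]
The probability above is therefore at most $3u/(\eta e_k(\theta))$. For $u=\eta e_k(\theta)/6$ it is at most $1/2$, so $\bar r_k(\theta)\ge\eta e_k(\theta)/12$. \qed

\subsection{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

At first we let $A$ be an arbitrary function of $V^{(1)}$. Each selected coordinate can be encoded with a fixed number of bits that is at most $CL$. Hence
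\begin{equation}\label{eq:bits}
T(\theta)\le CL\Big(m\sum_kp_k(\theta)+E\,\#A\Big).
\end{equation}
The $W^{(i)}$ are independent of all selections, and their coordinates have variance at most $5\sigma^2/(4\eta)$. Let $\mathcal E$ be the event on which the following hold for all $i$ and $k$.
\begin{enumerate}
\item[(a)] $|W_k^{(i)}-\theta_k|\le2\sigma\sqrt{L/\eta}$.
\item[(b)] If $m_k\ge1$, the average of the $W_k^{(i)}$ over the machines that selected $k$ is within $2\sigma\sqrt{L/(\eta m_k)}$ of $\theta_k$.
\item[(c)] If $mp_k(\theta)\ge8L$, then $m_k\ge mp_k(\theta)/2$.
\item[(d)] $|V_k^{(1)}-\theta_k|\le\tau$.
\end{enumerate}
By the Gaussian tail bound, each inequality in (a) and (b) fails with probability at most $2e^{-L}$, and each in (d) with probability at most $2e^{-3L}$. The count $m_k$ dominates a binomial variable with parameters $m$ and $p_k(\theta)$, so by Chernoff's bound each inequality in (c) fails with probability at most $e^{-L}$. Therefore $P(\mathcal E^c)\le7mde^{-L}\le\delta$.

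We now work on $\mathcal E$. Suppose $m_k\ge1$. By (a) no transmitted value is clipped, and by (b) we have $|\bar W_k-\theta_k|\le\nu_k$. If $|\bar W_k|>2\nu_k$, then $|\theta_k|>\nu_k$ and the error is at most $\nu_k$. Otherwise the error is $|\theta_k|\le3\nu_k$. In both cases
\[
|\hth_k-\theta_k|\le\min\{|\theta_k|,3\nu_k\}.
\]
By (c), $m_k\ge mp_k(\theta)/(8L)$, so $\nu_k\le CL\eta^{-1/2}(np_k(\theta))^{-1/2}$.

Suppose instead that $m_k=0$. Then the error is $|\theta_k|$, and (c) gives $mp_k(\theta)<8L$. Hence $4\tau\le CL(np_k(\theta))^{-1/2}$. We have shown that on $\mathcal E$,
\begin{equation}\label{eq:good}
|\hth_k-\theta_k|\le CL\eta^{-1/2}e_k(\theta)\qquad\text{unless $m_k=0$ and $|\theta_k|>4\tau$.}
\end{equation}
For $A=\{k:|V_k^{(1)}|>2\tau\}$, the exception in \eqref{eq:good} is ruled out by (d). Since $\sigma\le\tau$, we also have $E\,\#A\le D(\theta)+2de^{-3L}\le D(\theta)+1$. \qed

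\subsection{Proof of Theorem \ref{thm:criterion}}\label{sec:criterion}

(i) Fix $\theta\in\Theta$. Then $\tth\in\Theta$ and $|\tth|\le|\theta|$. So $\bar T(\theta)\le B(\theta)$, and $\|\bar r(\theta)\|\le\eps(\theta)$ by \eqref{eq:jensen}. Condition (S) for $(C\eps,CLB)$ now follows from Theorem \ref{thm:lower}.

For (A), let the messages be generated under $\tth$. The $S_k$ are independent of each other and of $U$, so by Lemma \ref{lem:entropy} the mutual informations satisfy
\[
\sum_kI(S_k;U,Y)\le I(S;Y\mid U)\le\sum_iH(Y^{(i)})\le1+L\,B(\theta).
\]
The set $A=\{k:I(S_k;U,Y)>1/8\}$ therefore has at most $16LB(\theta)$ elements. Let $k\notin A$ with $\theta_k\neq0$. If $S_k$ were independent of $(U,Y)$, the event $|\hth_k-S_k\theta_k|\le\eta|\theta_k|/8$ would have probability at most $1/4$. By Pinsker's inequality its actual probability is at most $1/2$. Hence $\bar r_k(\theta)\ge\eta|\theta_k|/16$, and $\|\theta1_{A^c}\|\le64\,\eps(\theta)$.

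(ii) Use the selection procedure based on the rule in (S), with a different extra set. Machine $1$ computes $\vartheta=(|V^{(1)}|-\tau)_+$. If $\vartheta\in\Theta$, it takes a set $A$ minimizing $\|\vartheta1_{A^c}\|$ subject to $\#A\le B(\vartheta)$, with ties broken in a fixed order. Otherwise it takes $A=\emptyset$.

When (d) holds, $|\theta|-2\tau\le\vartheta\le|\theta|$. Then $\vartheta\in\Theta$, $\#A\le B(\theta)$ and $\|\vartheta1_{A^c}\|\le\eps(\theta)$. It follows that $E\,\#A\le B(\theta)+2d^2e^{-3L}\le2B(\theta)$, and \eqref{eq:bits} gives the bound on $T$. On $\mathcal E$, a coordinate that is exceptional in \eqref{eq:good} lies outside $A$ and has error $|\theta_k|\le2\vartheta_k$. Therefore
\[
\|\hth-\theta\|\le CL\|e(\theta)\|+2\|\vartheta1_{A^c}\|\le CL\eps(\theta).\qquad\qed
\]

\subsection{Proof of Theorem \ref{thm:price}}\label{sec:price}

The function $F$ is continuous. It is concave, nondecreasing and subadditive in $t$, and convex and nonincreasing in $p$. For $x\ge1$, both $F(xt,p)$ and $F(t,p/x)$ are at most $xF(t,p)$. Also
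\[
\tfrac12\|e(\theta)\|^2\le F(\theta^2,p(\theta))\le\|e(\theta)\|^2.
\]
We use the notation $Q_\lambda$, $\Delta$ and $\delta_1$ of Lemma \ref{lem:chi}.

(i) Take the rule of Theorem \ref{thm:lower}. By \eqref{eq:jensen}, it has $F(\theta^2,p(\theta))\le C\eps_l^2$ on $\Theta_l$. On $\Theta_j$ it has $m\sum_kp_k(\theta)\le2+2L\sup_{\Theta_j}T$. This bounds $mN(\Theta_l,C\eps_l)$ as required for $l\le j$.

Now let $l$ be arbitrary, let $\theta\in\Theta_l^\circ$, and put $\theta'=\theta/\sqrt{40L}$. Let $\xi$ be a vector of independent random signs. By Lemma \ref{lem:signs},
\[
E\,p(\xi\theta')\le p^*:=\min\{1,\ 3p(0)+\delta_1\}.
\]
Since $\xi\theta'\in\Theta_l$, Jensen's inequality gives
\[
F(\theta^2,p^*)\le40L\,F(\theta'^2,p^*)\le40L\,E\,F\big(\theta'^2,p(\xi\theta')\big)\le CL\eps_l^2.
\]
Hence
\[
mN(\Theta_l^\circ,C\sqrt L\eps_l)\le m\sum_kp_k^*\le7+6L\,T(0).
\]

(ii) We combine the hardest hyperrectangle argument of \cite{dlm} with weighted chi-square tests, as in \cite{ingster}. The sets $\Theta_l^2$ and $(\Theta_l^\circ)^2=\Theta_l^2\cap\{|t|_2\le\sigma^2\}$ are compact and convex. Apply the minimax theorem to the concave-convex function $F$. It gives fixed vectors $p^l,q^l\in[0,1]^d$ with
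\begin{align*}
|p^l|_1&\le N(\Theta_l,\eps_l),&F(t,p^l)&\le\eps_l^2\quad\text{on }\Theta_l^2,\\
|q^l|_1&\le N(\Theta_l^\circ,\eps_l),&F(t,q^l)&\le\eps_l^2\quad\text{on }(\Theta_l^\circ)^2.
\end{align*}
For $j<l$ define
\begin{align*}
\mathcal H_{jl}&=\{t\in\Theta_l^2:\ F(t,p^j\vee q^l)\ge(4+160L)\eps_l^2\},\\
\mathcal C_j&=\{t\in\R^d:\ t\le3t'+u\text{ for some }t'\in\Theta_j^2\text{ and }|u|_2\le4\Delta\}.
\end{align*}
The first set is compact and convex, and the second is closed and convex.

These two sets are disjoint. Indeed, let $t\in\Theta_l^2\cap\mathcal C_j$, with $t'$ as in the definition, and put $u'=(t-3t')_+$. Then $0\le u'\le t$ and $|u'|_2\le4\Delta=160L\sigma^2$, so $u'/(160L)\in(\Theta_l^\circ)^2$. Therefore
\[
F(t,p^j\vee q^l)\le3F(t',p^j)+F(u',q^l)\le(3+160L)\eps_l^2.
\]

If $\mathcal H_{jl}$ is nonempty, a vector $\lambda$ strictly separates it from $\mathcal C_j$. We have $\lambda\ge0$ because $\mathcal C_j$ is closed under decreasing coordinates. With $g=\max_{t\in\Theta_j^2}\langle\lambda,t\rangle$, this means
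\[
\langle\lambda,t\rangle>3g+4\Delta|\lambda|_2\qquad\text{for }t\in\mathcal H_{jl}.
\]
Let test $(j,l)$ reject when $Q_\lambda>3g/2+\Delta|\lambda|_2$. If $\mathcal H_{jl}$ is empty, let it never reject. By Lemma \ref{lem:chi}, it rejects with probability at most $\delta_1$ when $\theta\in\Theta_j$, and at least $1-\delta_1$ when $\theta^2\in\mathcal H_{jl}$.

Let $\hat\jmath(V)$ be the smallest $j$ for which none of the tests $(j,l)$, $l>j$, rejects. Define
\[
a(V)=p^1\vee\dots\vee p^{\hat\jmath(V)}\vee q^1\vee\dots\vee q^J.
\]
For $\theta\in\Theta_j$ we have $P(\hat\jmath>j)\le J\delta_1$. Hence $m\sum_kp_k(\theta)\le JmN_j(\eps)+1$.

For the error, let $\theta\in\Theta_l$. Let $j\le l$ be the smallest index such that $j=l$ or $\theta^2\notin\mathcal H_{jl}$. Then $F(\theta^2,p^j\vee q^l)\le CL\eps_l^2$. With probability at least $1-J\delta_1\ge1/2$, all tests $(j',l)$ with $j'<j$ reject, and then $\hat\jmath\ge j$. So $p(\theta)\ge(p^j\vee q^l)/2$ and $\|e(\theta)\|^2\le CL\eps_l^2$. Theorem \ref{thm:upper} completes the proof. \qed

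\subsection{Proof of Theorem \ref{thm:additive}}\label{sec:additive}

Take $d=qn$, $R=1$, $\eta=1/4$ and $\delta=d^{-3}$, so that $L\asymp\log(qn)$. Let $h_0$ be as in \eqref{def:h0}.

\emph{Lower bound.} The class $\mathcal A$ is solid. By Theorem \ref{thm:lower} there is a rule with $\sum_{l,k}p_{lk}(\theta)\le4Lb$ on $\mathcal A$, such that the maximal risk is at least $c\sup_{\mathcal A}|e(\theta)|_2^2$. We use the bound $e_{lk}^2\ge(\theta_{lk}^{-2}+np_{lk})^{-1}$, whose right side is convex in $p_{lk}$.

First let $h=\lceil\min\{n^{1/(1+2s)},(nb/K)^{1/(2+2s)}\}\rceil$. Take $\theta_{lk}^2=h^{-1-2s}$ for $l\le K$ and $k\le h$, and zero elsewhere. The average of $p_{lk}(\theta)$ over the support is at most $\min\{1,4Lb/(Kh)\}\le4Lh^{1+2s}/n$. Hence $|e(\theta)|_2^2\ge cKh^{-2s}/L$. This gives the first two terms of $\rho^2$.

Next let $h=\lceil\max\{h_0,(nb/q)^{1/(2+2s)}\}\rceil$. We may assume $h\le n$, since otherwise the third term of $\rho^2$ is at most a constant times the first. Form $K$ disjoint groups of $\lfloor q/K\rfloor$ rows, and draw the groups independently. With probability $1/2$ a group is zero. Otherwise one uniformly chosen row has, in its first $h$ entries, independent random signs times $(h^{-1-2s}/(40L))^{1/2}$. Such a row has squared $\ell_4$-norm at most $\sigma^2/(40L)$, because $h\ge h_0$.

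Let $u$ be the mean of $p_{lk}(\theta)$ given that the group of row $l$ is zero. Let $v$ be its mean given that row $l$ is active. Both are averaged over the rows in the groups and over $k\le h$. The cost bound gives $qhu/4\le4Lb$, and Lemma \ref{lem:signs} gives $v\le3u+\delta_1$. Since $nb/q\le h^{2+2s}$, it follows that $nv\le CLh^{1+2s}$. By Jensen's inequality,
\[
E|e(\theta)|_2^2\ge\frac{Kh/2}{40Lh^{1+2s}+nv}\ge cKh^{-2s}/L.
\]
This gives the third term.

\emph{Upper bound.} Put $h(x)=\lfloor\min\{n^{1/(1+2s)},(nb/x)^{1/(2+2s)}\}\rfloor$. We consider two rules.

The first rule is available when $nb\ge q$. With $h=h(q)$, it selects each entry with $k\le h$ with probability $h^{1+2s}/n$. It has $\sum p_{lk}\le b$ and $|e(\theta)|_2^2\le2Kh(q)^{-2s}$.

The second rule does the same with $h=h(K)\ge1$, but only in the rows for which
\[
\sum_{k\le h_0\wedge n}\big(V_{lk}^2-\tfrac54\sigma^2\big)>\Delta\sqrt{h_0}.
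\]
By Lemma \ref{lem:chi} a zero row passes this test with probability at most $\delta_1$, so $\sum p_{lk}\le b+1/m\le2b$. A row with $\sum_{k\le h_0}\theta_{lk}^2>4\Delta\sqrt{h_0}$ passes with probability at least $1/2$, and contributes at most $3h(K)^{-2s}$ to $|e(\theta)|_2^2$. Any other row contributes at most its squared norm, which is at most $4\Delta\sqrt{h_0}+h_0^{-2s}\le CLh_0^{-2s}$.

The better of the two rules has $|e(\theta)|_2^2\le CLK\rho^2$ on $\mathcal A$. On this class $D(\theta)\le CK(n/m)^{1/(1+2s)}\le Cmb$. Now apply Theorem \ref{thm:upper}. The exceptional event adds at most $4d\delta\le4/n$ to the risk. \qed

\subsection{Proof of Theorem \ref{thm:sparse}}\label{sec:sparse}

Here $n=m$. Take $\eta=1/\log d$, $R=d$ and $\delta=d^{-4-\gamma}$, so that $L$ and $1/\eta$ are $d^{o(1)}$. Put $x_0=(\sqrt{1-\beta}-\sqrt r)_+$.

\emph{Upper bound.} Let $x=\min\{x_0,\sqrt{\gamma-\alpha}\}$ and
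\[
a_k(v)=d^{\alpha+x^2-\gamma}\,1\big\{|v_k|>(\sqrt r+x)\sqrt{2\log d}\big\}.
\]
On the support of $\theta\in\mathcal S_d$ we have $mp_k\ge d^{\alpha-o(1)}$, and off the support $e_k=0$. Hence $|e(\theta)|_2^2\le Kd^{-\alpha+o(1)}$. Moreover $D(\theta)\le K$ and
\[
m\sum_kp_k(\theta)\le d^{\alpha+x^2+o(1)}\big(K+d^{1-(\sqrt r+x)^2}\big).
\]
The exponent on the right is $\alpha+\max\{\beta+x^2,\,1-r-2x\sqrt r\}$. Since $1-r-2x_0\sqrt r\le\beta+x_0^2$, it is at most $\kappa$ for either value of $x$. Now apply Theorem \ref{thm:upper}.

\emph{Lower bound.} Take the rule of Theorem \ref{thm:lower}, and write $T=1+\sup_{\mathcal S_d}T(\theta)$. Fix $x\ge0$ and put
\[
\mu_1=\frac{\sqrt{2r\log d}}{1-2\eta},\qquad\mu_2=\frac{(\sqrt r+x)\sqrt{2\log d}}{1-2\eta}.
\]
Form $K$ disjoint groups of $\lfloor d/K\rfloor$ coordinates, and draw the groups independently. With probability $1/3$ each, a group is zero, has one entry $\mu_1$, or has one entry $\mu_2$. The position of the entry is uniform. For large $d$ we have $\tth\in\mathcal S_d$ for all such $\theta$.

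Choose a coordinate $k$ uniformly from the groups. Let $\phi(z)$ be the expectation of $a_k(V)$ when $V_k$ is set to $z$, the rest of its group has zero mean, and the other groups follow the prior. Let $u,v,w$ be the expectations of $\phi$ under $N(0,1+\eta)$, $N(\mu_1,1+\eta)$ and $N(\mu_2,1+\eta)$, respectively. Averaging \eqref{eq:cost} over the prior gives
\begin{equation}\label{eq:uvw}
m(du+Kv+Kw)\le d^{o(1)}T.
\end{equation}
By \eqref{eq:err} and Jensen's inequality, the maximal risk is at least $c\eta^2K/(\mu_1^{-2}+mv)$. Since $\alpha>0$, this forces $mv\ge d^{\alpha-o(1)}$.

Compare the density of $N(\mu_1,1+\eta)$ with that of $N(0,1+\eta)$ on $\{z\le\mu_2\}$, and with that of $N(\mu_2,1+\eta)$ on $\{z>\mu_2\}$. Each ratio is largest at $z=\mu_2$. Therefore
\[
v\le d^{\,r+2x\sqrt r+o(1)}u+d^{-x^2+o(1)}w.
\]
Together with \eqref{eq:uvw} and $w\le1$, this yields
\begin{equation}\label{eq:final}
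d^{\alpha-o(1)}\le d^{\,r+2x\sqrt r-1}\,T+d^{-x^2}\min\{T/K,\ m\}.
\end{equation}

If $r<1-\beta$, take $x=x_0$. Both terms on the right are then at most $d^{-\beta-x_0^2}T$, so $T\ge d^{\alpha+\beta+x_0^2-o(1)}$. If $r\ge1-\beta$, then $x_0=0$ and the same bound follows from the term $mKv$ in \eqref{eq:uvw}.

Finally take any $x>\sqrt{\gamma-\alpha}$. The last term in \eqref{eq:final} is then negligible, so $T\ge d^{\alpha+1-r-2x\sqrt r-o(1)}$. Letting $x$ decrease to $\sqrt{\gamma-\alpha}$ completes the proof. \qed

\section{Technical lemmas}\label{sec:lemmas}

The first lemma bounds the entropy of a message that may be empty with high probability.

\begin{lemma}\label{lem:entropy}
Every random finite binary string $Y$ satisfies $H(Y)\le1/m+\log(8m)\,E|Y|$.
\end{lemma}
\begin{proof}
Give the empty string the weight $\omega(\emptyset)=1-1/(2m)$, and give every other string the weight $\omega(y)=4^{-|y|}/(2m)$. These weights sum to one, so $H(Y)\le E\log(1/\omega(Y))$. Now $\log(1/\omega(y))\le1/m+|y|\log(8m)$ for every $y$.
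\end{proof}

The next lemma is the Fisher information bound of \cite{barnes}, applied conditionally on most of the noise.

\begin{lemma}\label{lem:fisher}
Let $\pi_y(x)$ be a Markov kernel from $\R^d$ to a countable set, and let $Z$ be standard normal. Let $Y_x$ be the output of the kernel on the input $x+\sigma\sqrt\eta Z$, and put
\[
M_k(x)=E\big[(E[Z_k\mid Y_x])^2\big]\in[0,1].
\]
\begin{enumerate}
\item[(a)] For every $x$, $\sum_kM_k(x)\le2H(Y_x)$.
\item[(b)] Let $P_\vartheta$ be the law of the output on an input with law $N(\vartheta,\sigma^2I)$, and let $X'\sim N(\vartheta,(1-\eta)\sigma^2I)$. Then
\[
\sum_y\frac{(\partial_{\vartheta_k}P_\vartheta(y))^2}{P_\vartheta(y)}\le\frac{E\,M_k(X')}{\eta\sigma^2}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Put $q_y(x)=E\,\pi_y(x+\sigma\sqrt\eta Z)$ and $g_y(x)=E[Z\,\pi_y(x+\sigma\sqrt\eta Z)]$. Each $q_y$ is either positive everywhere or identically zero, and we discard the outputs for which it is zero. Then $M_k=\sum_yg_{y,k}^2/q_y$.

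(a) Let $z=g_y(x)/q_y(x)=E[Z\mid Y_x=y]$. By Jensen's inequality,
\[
e^{|z|_2^2}\le E\big[e^{\langle z,Z\rangle}\mid Y_x=y\big]\le e^{|z|_2^2/2}/q_y(x).
\]
Thus $|z|_2^2\le2\log(1/q_y(x))$. Average this over $y$.

(b) We have $P_\vartheta(y)=E\,q_y(X')$. Differentiating the Gaussian convolution gives $\nabla q_y=g_y/(\sigma\sqrt\eta)$, which is bounded. Hence $\partial_{\vartheta_k}P_\vartheta(y)=E\,g_{y,k}(X')/(\sigma\sqrt\eta)$. By the Cauchy--Schwarz inequality,
\[
\big(E\,g_{y,k}(X')\big)^2\le P_\vartheta(y)\,E\big[g_{y,k}^2(X')/q_y(X')\big].
\]
Divide by $P_\vartheta(y)$ and sum over $y$.
\end{proof}

In the last two lemmas $\eta=1/4$. We write
\[
\sigma_1^2=\tfrac54\sigma^2,\qquad\Delta=40L\sigma^2,\qquad\delta_1=4e^{-4L}\le10^{-3}(md)^{-4}.
\]

\begin{lemma}\label{lem:chi}
Let $V\sim N(\theta,\sigma_1^2I)$, $\lambda\in[0,\infty)^d$ and $Q_\lambda=\sum_k\lambda_k(V_k^2-\sigma_1^2)$. With probability at least $1-\delta_1$,
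\[
\big|Q_\lambda-\langle\lambda,\theta^2\rangle\big|\le\tfrac12\langle\lambda,\theta^2\rangle+\Delta|\lambda|_2.
\]
\end{lemma}
\begin{proof}
Write
\[
Q_\lambda-\langle\lambda,\theta^2\rangle=\sigma_1^2\sum_k\lambda_k(Z_k^2-1)+2\sigma_1\sum_k\lambda_k\theta_kZ_k,
\]
and put $x=4L$. Lemma 1 of \cite{laurent} gives
\[
\Big|\sum_k\lambda_k(Z_k^2-1)\Big|\le2|\lambda|_2\sqrt x+2|\lambda|_\infty x
\]
with probability at least $1-2e^{-x}$. So the first term is at most $4x\sigma_1^2|\lambda|_2$ in modulus. The second term is centered normal with variance at most $4\sigma_1^2|\lambda|_2\langle\lambda,\theta^2\rangle$. With probability at least $1-2e^{-x}$ its modulus is at most
\[
\big(8x\sigma_1^2|\lambda|_2\langle\lambda,\theta^2\rangle\big)^{1/2}\le\tfrac12\langle\lambda,\theta^2\rangle+4x\sigma_1^2|\lambda|_2.
\]
Finally, $8x\sigma_1^2=\Delta$.
\end{proof}

\begin{lemma}\label{lem:signs}
Let $\theta$ and $\theta'$ have disjoint supports, with $|\theta'|_4^2\le\sigma^2/(40L)$. Let $\xi$ be a vector of independent random signs. Then for every selection rule and every $k$,
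\[
E\,p_k(\theta+\xi\theta')\le3p_k(\theta)+\delta_1.
\]
\end{lemma}
\begin{proof}
The likelihood ratio of the mixture law of $V$ with respect to $N(\theta,\sigma_1^2I)$ is
\[
\prod_j\cosh\big(\theta'_jV_j/\sigma_1^2\big)\,e^{-\theta_j'^2/(2\sigma_1^2)}\le e^{Q_\lambda},\qquad\lambda=\frac{\theta'^2}{2\sigma_1^4},
\]
where we used $\cosh z\le e^{z^2/2}$. We have $\Delta|\lambda|_2\le1/2$ and $\langle\lambda,(\theta+\xi\theta')^2\rangle=|\theta'|_4^4/(2\sigma_1^4)\le1/3$. By Lemma \ref{lem:chi}, $Q_\lambda\le1$ with probability at least $1-\delta_1$ under the mixture. On that event the likelihood ratio is at most $3$, and off it we use $a_k\le1$.
\end{proof}

\end{document}
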